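# The Neggers–Stanley conjecture holds for large posets of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Fu proved that crown posets, wheels and whirls have real-rooted $h^*$-polynomials. We show that for large crowns this is an instance of a general theorem. If every element of a labeled poset is comparable to at most $D$ elements, and the poset is large in terms of $D$, then all nonzero roots of its Eulerian polynomial are simple and negative. We also extend the wheel–whirl theorem, in large rank, to series–parallel extensions and to an exponentially large range of the interpolation parameter.

## 1. Results

A *labeled poset* is a finite poset $P$ with an injection $\omega:P\to\mathbb Z$. Put $n=|P|$ and
$$W_P(t)=\sum_{(v_1,\dots,v_n)}t^{\#\{i:\ \omega(v_i)>\omega(v_{i+1})\}},$$
summed over the linear extensions of $P$. If $\omega$ is order-preserving (*natural*), then $W_P$ is the Ehrhart $h^*$-polynomial of both the order polytope $\mathcal O(P)$ and the chain polytope [S1].

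**Previous results.** The Neggers–Stanley conjecture asserted that $W_P$ is always real-rooted. Brändén [B] disproved it, and Stembridge [St] disproved it for natural labelings. It is known for special naturally labeled families, including:

- series–parallel posets (Wagner [W]);
- generalized snake posets (Braun and Jal [BJ]);
- zigzags (Alexandersson [A]; see also Torres [T]);
- crowns (Cao and Fu [CF]).

The main theorem of [CF] says that, for $r\ge3$, every convex combination of the $h^*$-polynomials of the rank-$r$ wheel and whirl has only simple negative roots. The whirl polynomial is that of the crown on $2r$ elements. The proofs for zigzags and crowns depend on exact formulas for their order polynomials.

**New results.** Let $\mathcal P_D$ be the class of labeled posets in which each element is comparable to at most $D$ elements, itself included. Zigzags and crowns lie in $\mathcal P_3$. Write the order polynomial of $P$, recalled in Section 2, as
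$$\Omega(z)=V\,(z^n+an\,z^{n-1}+\cdots),$$
and put
$$J=\lfloor\sqrt n/2\rfloor,\qquad \sigma_j=\pi\cot\frac{\pi(j+a)}{n+1}.$$

**Theorem A.** *For every $D$ there is $n_0(D)$ with the following property. If $P\in\mathcal P_D$ has $n\ge n_0(D)$ elements, then all nonzero roots of $W_P$ are real, negative and simple. For $J\le j\le n-J$, exactly one root lies in $(-e^{-\sigma_{j+1}},-e^{-\sigma_j})$.*

Thus the conjecture has only finitely many counterexamples of any given degree. In particular, real-rootedness, and hence ultra log-concavity, holds for all sufficiently large members of the following families.

1. Fences and circular fences with monotone runs of bounded length, with any labeling.
2. Stable set polytopes of bounded-degree bipartite graphs, such as grids, bounded-degree trees and bipartite expanders. These are chain polytopes. The even cycles are the case treated in [CF].
3. Stable set polytopes of all bounded-degree comparability graphs. These include the path and even cyclic block polytopes of fixed block size, for which [JYZ] proved unimodality.
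4. Disjoint unions of copies of any one labeled poset, even a counterexample. For general lattice polytopes, high Cartesian powers need not become real-rooted [BFJ].

The hypothesis cannot be weakened to bounded degree of the Hasse diagram, nor to bounded height and bounded average degree. To see this, take the ordinal sum of Stembridge's counterexample $Q$ with a long chain or a large antichain. The resulting polynomial is divisible by $W_Q$.

For the second theorem, start with the wheel with $r$ spokes. Replace each spoke by between $1$ and $k$ parallel edges, and each rim edge by a path with between $1$ and $k$ edges. These numbers may vary from edge to edge. Let $\mathsf M$ be the cycle matroid, and let $\mathsf N$ be obtained from it by relaxing the rim, which is a circuit-hyperplane. Let $\nu\ge 2^r-1$ be the number of bases of $\mathsf N$.

**Theorem B.** *Fix $k\ge1$ and $\varepsilon\in(0,1)$. If $r\ge r_0(k,\varepsilon)$, then*
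$$h_\lambda=(1-\lambda)h^*_{\mathsf N}+\lambda h^*_{\mathsf M}$$
*has only simple negative roots for every real $\lambda$ with $|\lambda|\le(1-\varepsilon)\nu$. The conclusion fails for $\lambda=\nu$.*

The theorem of [CF] concerns $k=1$ and $0\le\lambda\le1$. Our theorems are for large sizes. We do not compute the thresholds, and we do not reprove the small cases of [CF].

**Method.** As in [CF] and [T], we find test points with alternating signs. We use one dominant term near the ends of the negative axis and one pair of conjugate poles in the middle. Without an exact formula, the difficulty is that the series for $W_P$ has exponentially large cancellation in the middle. We replace the order polynomial by a local approximation that can be analyzed probabilistically. An induction over subposets then shows that the approximation error undergoes the same cancellation.

## 2. A truncated order polynomial

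Fix $D$ and put $L=3D+2$. The letters $c,C$ denote positive constants that depend only on $D$ and may change from line to line. Asymptotic notation refers to $n\to\infty$. It is uniform over $P\in\mathcal P_D$ and over the stated parameter ranges.

Connectedness and distance refer to the comparability graph. Chains have at most $D$ elements, and at most $D^{2b}$ connected sets of size $b$ contain a given element. The class $\mathcal P_D$ is closed under taking induced subposets.

Call a pair $u<v$ *strict* if $\omega(u)>\omega(v)$. The *strict steps* of a chain are its consecutive strict pairs. A *$P$-partition* is an order-preserving map $x:P\to[m]$ with $x_u<x_v$ for all strict pairs, and $\Omega(m)=\Omega_P(m)$ counts them. A bar denotes the reversed labeling $-\omega$. By [S2, §3.15],
$$G(t):=\sum_{m\ge0}\Omega(m)t^m=\frac{tW_P(t)}{(1-t)^{n+1}},\qquad G(1/t)=(-1)^{n+1}\bar G(t),\tag{1}$$
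and $\bar\Omega(z)=(-1)^n\Omega(-z)$. Thus $\bar a=-a$. Also $V=\operatorname{vol}\mathcal O(P)$.

Let $m_0\le D$ be the least positive integer with $\Omega(m_0)>0$. It is one more than the largest number of strict steps in a chain. By (1), counting multiplicities,
$$W_P\text{ has exactly } n+1-m_0-\bar m_0\text{ nonzero roots.}\tag{2}$$

The *height* of $v$ is the largest size of a chain with top $v$. Placing the elements of each height in their own interval gives
$$\Omega(m)\ge\lfloor m/D\rfloor^n,\qquad V\ge D^{-n}.\tag{3}$$

Functions on $\mathcal P_D$, including the empty poset, form an associative algebra under
$$(fg)(P)=\sum_{I\text{ an order ideal of }P}f(I)\,g(P\setminus I).$$
The unit is the indicator of the empty poset. Let $\zeta(P)=1$ if $P$ has no strict pair, and $\zeta(P)=0$ otherwise. Then $\zeta^m(P)=\Omega_P(m)$.

Put $\varphi=\log\zeta$. Then $\Omega_P(z)=\exp(z\varphi)(P)$ and $\varphi(P)=\Omega_P'(0)$. Order polynomials multiply over components and vanish at $0$ for nonempty posets. Hence $\varphi$ vanishes on disconnected posets. It equals $1$ on a point. (Expansions in these linear coefficients appear in [SWZ].)

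Let $\tilde\varphi$ equal $\varphi$ on posets with at most $L$ elements, and $0$ on larger ones. Define
$$\tilde\zeta=\exp\tilde\varphi,\qquad \tilde\Omega(z)=\exp(z\tilde\varphi)(P).$$
Expanding the exponential gives
$$\tilde\Omega(z)=\sum_\Pi z^{|\Pi|}\operatorname{vol}(\Pi)\prod_{B\in\Pi}\varphi(B).\tag{4}$$
Here $\Pi$ runs over the partitions of $P$ into connected blocks of size at most $L$. The number $\operatorname{vol}(\Pi)$ is the volume of the set of $y\in[0,1]^\Pi$ that induce order-preserving maps on $P$. Indeed, $|\Pi|!\operatorname{vol}(\Pi)$ counts the admissible orderings of the blocks.

The same formula without the size restriction gives $\Omega$. Consequently:

- $\tilde\Omega$ and $\Omega$ have the same two leading coefficients;
- $\tilde\zeta$ is multiplicative over components;
- $\tilde\zeta=\zeta$ on posets whose components all have size at most $L$.

## 3. Two local estimates

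Let $X$ be uniform in $\mathcal O(P)$. For $U\subseteq P$, let $T$ be the set of elements comparable to some element of $U$. Thus $U\subseteq T$ and $|T|\le D|U|$.

Given $X$ outside $T$, the vector $X_T$ is uniform on a convex body $K\subseteq[0,1]^T$. This body depends only on the coordinates at distance $2$ from $U$. Let $K_y\subseteq[0,1]^{T\setminus U}$ be its slice at $x_U=y$, and put
$$p_U(y\mid X)=\operatorname{vol}K_y/\operatorname{vol}K.$$
This is a conditional density of $X_U$, defined at every $y$.

**Lemma 1.** *We have $p_U(y\mid X)\le C^{|U|}$.*

*Proof.* We may assume that $K_y$ is nonempty. No element of $U$ is comparable to an element outside $T$, and order-preserving maps to $[0,1]$ extend from subposets. Hence $K_{y'}\ne\emptyset$ for every $y'\in\mathcal O(U)$. By convexity, $K_{(y+y')/2}$ contains a translate of $\frac12K_y$. Integrating over $y'$ gives
$$\operatorname{vol}K\ge2^{-|T|}\operatorname{vol}\mathcal O(U)\operatorname{vol}K_y.$$
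Now apply (3) to $U$. ∎

**Lemma 2.** *Let $m\ge C$ and $y\in[m]^U$. Let $\mathcal X$ be the set of order-preserving $x:P\to[m]$ such that $x_U=y$, and $x_u<x_v$ for every strict pair not contained in $U$. Then $|\mathcal X|\le(C/m)^{|U|}\Omega(m)$.*

*Proof.* Choose integer intervals $I_1<\dots<I_D$ in $[D,m-D]$, each of size at least $cm$, with gaps at least $2D$. Take $x\in\mathcal X$ and $y'\in\prod_{u\in U}I_{\operatorname{height}(u)}$.

Let $z^0$ equal $y'$ on $U$, equal $1$ on $T\setminus U$, and equal $x$ outside $T$. Define $z_v$ as the maximum, over chains with top $v$, of $z^0$ at the bottom of the chain plus the number of strict steps. One-element chains are allowed.

Then $z$ satisfies all the weak and strict inequalities. The spacing of the intervals gives $z=y'$ on $U$. A chain with an endpoint outside $T$ avoids $U$, so $x$ satisfies the strict inequalities along it. It follows that $z=x$ outside $T$. It also follows that $z\le m$, since chains starting in $T$ contribute at most $(m-D)+D$.

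Along every strict pair, $x+z$ increases by at least $2$. So $x'=\lfloor(x+z)/2\rfloor$ is a $P$-partition, and $x'=x$ outside $T$. From $x'$ and the parities of $x+z$ on $T$ we recover, in turn, $x+z$, $y'$, $z$ and $x$. Hence $|\mathcal X|(cm)^{|U|}\le2^{|T|}\Omega(m)$. ∎

## 4. The truncated polynomial as an average

Define the polynomial $F(h)=h^n\tilde\Omega(1/h)/V$. Then $F(0)=1$ and $F'(0)=an$.

A *polymer* $\gamma$ is a nonempty family of disjoint connected sets, of sizes between $2$ and $L$, that is itself connected under the relation "distance at most $3$". Let $U_\gamma$ be its union, and let
$$\kappa(\gamma)=\sum_{B\in\gamma}(|B|-1)\ge|U_\gamma|/2.$$
At most $C^b$ polymers with $|U_\gamma|=b$ contain a given element. Call two polymers *compatible* if their unions are at distance at least $4$. The nonsingleton blocks of a partition in (4) split uniquely into pairwise compatible polymers.

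Viewing $y\in[0,1]^\gamma$ as a blockwise constant function on $U_\gamma$, put
$$f_\gamma(X)=\prod_{B\in\gamma}\varphi(B)\int_{[0,1]^\gamma}p_{U_\gamma}(y\mid X)\,dy.$$
Only finitely many values $\varphi(B)$ occur, so Lemma 1 gives $|f_\gamma|\le C^{\kappa(\gamma)}$.

For compatible polymers, the corresponding sets $T$ are disjoint and mutually incomparable. Given the coordinates outside all of them, the vectors $X_T$ are therefore independent and uniform on their bodies $K$. By Fubini's theorem,
$$\operatorname{vol}(\Pi)\prod_{B\in\Pi}\varphi(B)=V\,\mathbb E\prod_\gamma f_\gamma(X),$$
where $\gamma$ runs over the polymers of $\Pi$. Thus
$$F(h)=\mathbb E\,H(h),\qquad H(h)=\sum_{\text{compatible families}}\ \prod_\gamma f_\gamma(X)h^{\kappa(\gamma)}.\tag{5}$$

Write $\tilde\Omega(z)=\sum_{j=1}^nc_jz^j$. Each partition contributes at most $VC^{n-|\Pi|}$ in modulus to its coefficient. Encode it by a rooted spanning forest, in which each element is a root or points to a neighbor. This gives, for every nonempty $P\in\mathcal P_D$,
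$$\sum_j|c_j|z^j\le V(z+C)^n\quad(z\ge0),\qquad\text{and so}\qquad|\tilde\zeta(P)|\le C^n.\tag{6}$$

We next take a logarithm of $H$, using the standard induction for polymer models (compare [KP]). Choose $h_0=h_0(D)>0$ so that, for every $v\in P$ and $|h|\le2h_0$,
$$\sum_{\gamma:\ v\in U_\gamma}|f_\gamma|\,|h|^{\kappa(\gamma)}\,2^{D^3|U_\gamma|}\le\tfrac12.$$
For $Z\subseteq P$, let $H_Z$ be the sum in (5) restricted to polymers inside $Z$. Let $N_\gamma$ be the set of elements within distance $3$ of $U_\gamma$, so that $|N_\gamma|\le D^3|U_\gamma|$. For $v\in Z$,
$$H_Z=H_{Z-v}+\sum_{\gamma:\ v\in U_\gamma\subseteq Z}f_\gamma h^{\kappa(\gamma)}H_{Z\setminus N_\gamma}.$$
Induction on $|Z|$ gives $H_Z\neq0$ and $|H_Z/H_{Z-v}-1|\le\frac12$.

Summing principal logarithms, we get $H=e^g$ on $|h|\le2h_0$. Here $g$ is analytic, real for real $h$, and satisfies $g(0)=0$ and $|g|\le n$. Put
$$S=g'(0)=\sum_{\kappa(\gamma)=1}f_\gamma(X).$$
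Cauchy's estimates give
$$|g'(h)|\le Cn,\qquad|g'(h)-S|\le Cn|h|\qquad(|h|\le h_0).\tag{7}$$
Since $\mathbb ES=F'(0)=an$, we have $|a|\le C$.

**Lemma 3.** *For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\mathbb P(|S-an|>\varepsilon n)\le e^{-c_\varepsilon n}$ for all large $n$.*

*Proof.* We first prove concentration for Lipschitz functions of $X$. Stanley's transfer map [S1] is a volume-preserving bijection from the chain polytope to $\mathcal O(P)$. It sends $y$ to $x$, where $x_v$ is the largest sum of $y$ over a chain with top $v$.

Substitute $y_v=z_v^2$, a known device for unconditional convex bodies (see [K]). The map $z\mapsto x$ is $2D$-Lipschitz in the Euclidean norm. The law $\mu$ of $z$ has density $q$ proportional to $\prod z_v$ on a convex subset of $[0,1]^P$. Since
$$\frac{4z_vz_v'}{(z_v+z_v')^2}=1-\Big(\frac{z_v-z_v'}{z_v+z_v'}\Big)^2\le e^{-(z_v-z_v')^2/4},$$
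we have $q(z)q(z')\le q(\frac{z+z'}2)^2e^{-|z-z'|^2/4}$. The Prékopa–Leindler inequality yields
$$\mu(E)\mu(E')\le e^{-\operatorname{dist}(E,E')^2/4}.$$
So an $O(\sqrt n)$-Lipschitz function of $X$ has Gaussian tails on the scale $\sqrt n$ about its median, and hence about its mean.

The sum $S$ has at most $Dn$ terms. Each term $f$ depends on the coordinates in a set $Y$ of bounded size, and each coordinate occurs in boundedly many terms. The function $f$ is bounded. It is continuous on the interior of $\mathcal O(Y)$, being a constant times a ratio of continuous volumes with positive denominator. Up to renaming variables, only finitely many such functions occur in $\mathcal P_D$.

The $k$-Lipschitz functions
$$f^+(\xi)=\sup_\eta\,(f(\eta)-k|\xi-\eta|),\qquad f^-(\xi)=\inf_\eta\,(f(\eta)+k|\xi-\eta|)$$
satisfy $f^-\le f\le f^+$. They converge boundedly to $f$ on that interior as $k\to\infty$. By Lemma 1, $X_Y$ has bounded density. So for some $k=k(D,\varepsilon)$, the corresponding sums satisfy
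$$S^-\le S\le S^+,\qquad\mathbb E(S^+-S^-)\le\varepsilon n/2.$$
Both $S^\pm$ are $Ck\sqrt n$-Lipschitz, and the lemma follows. ∎

**Lemma 4.** *Let $h$ be real.*

(a) *If $h'\in\mathbb C$ and $|h|,|h'|\le h_0$, then $F(h)\ge e^{-Cn|h|}$ and $|F(h')|\le F(h)e^{Cn|h'-h|}$.*

(b) *If $h=o(1)$ and $u\in\mathbb C$ is bounded, then*
$$F(h+u/n)=(e^{au}+o(1))F(h),\qquad F'(h)=(a+o(1))\,nF(h).$$

*Proof.* Part (a) follows from (5) and (7).

For (b), reweight the law of $X$ by the density $H(h)/F(h)$, which is positive and at most $e^{o(n)}$. By Lemma 3, the bounded variable $S/n-a$ still tends to $0$ in probability. By (7), the ratios $F(h+u/n)/F(h)$ and $F'(h)/(nF(h))$ are the reweighted expectations of $e^{uS/n+o(1)}$ and $S/n+o(1)$. ∎

## 5. The truncation error

Put $\beta=|\tilde\zeta-\zeta|$, taken pointwise. Let $\zeta_+=\zeta+\beta$ and $\Omega^+(m)=\zeta_+^m(P)$. Expanding the powers gives
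$$|\tilde\Omega(m)-\Omega(m)|\le\Omega^+(m)-\Omega(m).$$

**Lemma 5.** *For all $m$ we have $\Omega^+(m)\le(Cm)^n$. For $m\ge C$,*
$$\Omega^+(m)-\Omega(m)\le\big(e^{Cnm^{-L}}-1\big)\Omega(m).$$

*Proof.* The number $\Omega^+(m)$ is the sum, over order-preserving $x:P\to[m]$, of the weights $\prod_i\zeta_+(x^{-1}(i))$. Call a component of a level set *large* if it has more than $L$ elements. Let $U$ be the union of the large components.

By multiplicativity of $\zeta$ and $\tilde\zeta$, the weight is zero if some other component contains a strict pair. By (6), the weight is at most $C^{|U|}$. This proves the first bound.

The maps with $U=\emptyset$ contribute exactly $\Omega(m)$. For the others, specify the large components and their values, and apply Lemma 2. Their total weight is at most
$$\Omega(m)\Big(\prod_{B\text{ connected},\ |B|>L}\big(1+m(C/m)^{|B|}\big)-1\Big).$$
Finally, $\sum_Bm(C/m)^{|B|}\le nm\sum_{b>L}(CD^2/m)^b\le Cnm^{-L}$ for $m\ge C$. ∎

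## 6. The middle of the negative axis

For $s\ge0$, put
$$\rho=|s+i\pi|,\qquad\theta(s)=(n+1)\arg(s+i\pi)-\pi a.$$
In the algebra of Section 2, define
$$R=(1+e^{-s}\zeta)^{-1},\qquad\tilde R=(1+e^{-s}\tilde\zeta)^{-1},\qquad M=(1-e^{-\rho}\zeta_+)^{-1}.$$
These inverses exist because the inverted functions are nonzero on the empty poset. They are continuous in $s\ge0$, and equal their geometric series for $s>0$. In particular,
$$R(P)=G(-e^{-s}),\qquad M(P)=\sum_m e^{-\rho m}\Omega^+(m)>0.$$

**Lemma 6.** *For large $n$ and $0\le s\le3\sqrt n$, there is $A(s)>0$ with*
$$|\tilde R(P)-2A(s)\cos\theta(s)|\le\tfrac12A(s),\qquad cA(s)\le\sum_me^{-\rho m}\tilde\Omega(m)\le CA(s).$$

*Proof.* The Laplace transform of $\tilde\Omega$ is
$$\Lambda(w)=\sum_{j=1}^nc_j\,j!\,w^{-j-1}=Vn!\,w^{-n-1}\Psi(w),\qquad\Psi(w)=\int_0^\infty\frac{y^ne^{-y}}{n!}F(w/y)\,dy.$$
We claim that $\Psi(s)\ge e^{-o(n)}$, and that
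$$|\Psi(s+u)|\le Ce^{C|u|}\Psi(s)\quad(|u|\le7n^{2/3}),\qquad\Psi(s+u)=(e^{au}+o(1))\Psi(s)\quad(u\text{ bounded}).\tag{8}$$

Fix $\varepsilon\in(0,\frac12)$. By (6), $|y^nF(w/y)|\le(y+C|w|)^n$. So for $w=O(n^{2/3})$, the tail bound for the gamma distribution shows that the range $|y-n|>\varepsilon n$ contributes at most $e^{-c_\varepsilon n}$ to $\Psi(w)$. On the remaining range, Lemma 4(a) gives
$$F(s/y)\ge e^{-o(n)},\qquad|F((s+u)/y)|\le e^{C|u|}F(s/y).$$
For bounded $u$, Lemma 4(b) gives $F((s+u)/y)=(e^{aun/y}+o(1))F(s/y)$. Integrating, and then letting $\varepsilon\to0$, proves the claim.

Set $A(s)=Vn!\,\rho^{-n-1}\Psi(s)$. Since $0\le\rho-s\le\pi$, (8) gives
$$\Lambda(s+i\pi)=A(s)\big(e^{-i\theta(s)}+o(1)\big),\qquad cA(s)\le\Lambda(\rho)\le CA(s).\tag{9}$$

Let $w_0$ be either $s+i\pi$ or $\rho$, and let $w_k=w_0+2\pi ik$. For $k\ge1$ we have $|w_k|^2\ge\rho^2+4\pi^2k^2$. Since $\rho^2\le10n$,
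$$\Big|\frac{\Lambda(w_k)}{\Lambda(w_0)}\Big|\le\Big|\frac{\Psi(w_k)}{\Psi(w_0)}\Big|\Big(1+\frac{4\pi^2k^2}{10n}\Big)^{-n/2}.$$
For fixed $k$, this is at most $e^{-\pi^2k^2/5}+o(1)$, because $a$ is real. For $k\le\tau:=n^{2/3}$, it is at most the summable bound $C\exp(Ck-k^{3/2}/4)$. Here we used $\log(1+y)\ge\frac12\min(y,1)$.

For $k>\tau$, (6) gives
$$|\Lambda(w_k)|\le(\tau/k)^2\sum_j|c_j|\,j!\,\tau^{-j-1}\le(\tau/k)^2\,Vn!\,\tau^{-n-1}e^{C\tau}.$$
These terms sum to $o(A(s))$, since $\rho/\tau=O(n^{-1/6})$. As $\sum_{k\ge1}e^{-\pi^2k^2/5}<0.15$, for large $n$ we obtain
$$\sum_{k\ge1}|\Lambda(w_k)|\le0.15\,|\Lambda(w_0)|.\tag{10}$$

Now use the Lipschitz summation formula
$$\sum_{m\ge1}m^je^{-wm}=j!\sum_{k\in\mathbb Z}(w+2\pi ik)^{-j-1}\qquad(j\ge1,\ \operatorname{Re}w>0).$$
It gives
$$\tilde R(P)=2\operatorname{Re}\sum_{k\ge0}\Lambda(s+i\pi+2\pi ik),\qquad\sum_me^{-\rho m}\tilde\Omega(m)=\Lambda(\rho)+2\operatorname{Re}\sum_{k\ge1}\Lambda(\rho+2\pi ik).$$
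The first identity extends to $s=0$ by continuity. Apply (9) and (10). ∎

The next proposition removes the truncation.

**Proposition 7.** *For large $n$ and $0\le s\le3\sqrt n$,*
$$|G(-e^{-s})-2A(s)\cos\theta(s)|\le A(s),\qquad A(s)\ge n^{n/2}e^{-Cn}.$$

*Proof.* **Step 1: the positive error is small.** Let $s\le3\sqrt n$. By (3), the term $m=D\lceil\sqrt n\rceil$ gives $M(P)\ge n^{n/2}e^{-Cn}$.

For $i+j+1=m$ we have $\zeta_+^i\beta\zeta_+^j\le\zeta_+^m-\zeta^m$ pointwise. Hence
$$e^{-\rho}(M\beta M)(P)\le\sum_m m\,e^{-\rho m}\big(\Omega^+(m)-\Omega(m)\big)=o(M(P)).\tag{11}$$
The last estimate follows from Lemma 5. The terms with $m<n^{1/3}$ total at most $n(Cn^{1/3})^n$. For $m\ge n^{1/3}$ we have $m(e^{Cnm^{-L}}-1)\le Cn^{-1/3}$, since $L\ge5$.

The same estimate shows that $\sum_me^{-\rho m}\tilde\Omega(m)=(1+o(1))M(P)$. By Lemma 6, for large $n$,
$$cM(P)\le A(s)\le CM(P),\qquad|\tilde R(P)|\le CM(P).\tag{12}$$
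This proves the lower bound on $A(s)$.

**Step 2: base cases.** We claim that for each $n_1$ there is a constant $K(n_1)$ such that
$$|R(Q)|,\ |\tilde R(Q)|\le K(n_1)M(Q)\quad\text{whenever }Q\in\mathcal P_D\text{ and either }|Q|\le n_1\text{ or }s>3\sqrt{|Q|}.$$

Put $N=|Q|$, and first suppose $s\ge\max(1,\sqrt N)$. Let $Z(\sigma)=\sum_me^{-\sigma m}\Omega_Q^+(m)$. Both $|R(Q)|$ and $|\tilde R(Q)|$ are at most $Z(s)$, while $M(Q)=Z(\rho)$.

The term $m=D\lceil s\rceil$ gives $Z(s)\ge s^Ne^{-2Ds^2}$. Also
$$m^N\le(4s)^Ne^{Nm/(4s)}\le(4s)^Ne^{sm/4},$$
so Lemma 5 gives $Z(s/2)\le5(Cs)^N$. Thus $Z(s/2)/Z(s)\le e^{Cs^2}$. Since $\log Z$ is convex and $\rho-s\le\pi^2/(2s)$,
$$\frac{Z(s)}{Z(\rho)}\le\Big(\frac{Z(s/2)}{Z(s)}\Big)^{2(\rho-s)/s}\le C.$$

The remaining cases involve finitely many posets, up to isomorphism preserving strict pairs, and a compact range of $s$. They follow by continuity.

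Together with (12), the claim gives a constant $\tilde K$ such that $|\tilde R|\le\tilde KM$ on all of $\mathcal P_D$, for all $s\ge0$.

**Step 3: induction.** The resolvent identity reads
$$R-\tilde R=e^{-s}R\,(\tilde\zeta-\zeta)\,\tilde R.$$
Since $\tilde\zeta-\zeta$ vanishes on the empty poset, the right side evaluated at $P$ involves $R$ only on proper subposets of $P$.

Suppose that $|R|\le KM$ on these subposets and that $s\le3\sqrt n$. Then (11) gives
$$|R(P)-\tilde R(P)|\le K\tilde Ke^{\pi}e^{-\rho}(M\beta M)(P)\le K\varepsilon_nM(P),\tag{13}$$
where $\varepsilon_n\to0$ and $\varepsilon_n$ does not depend on $K$.

Choose $n_1$ such that $\varepsilon_n\le\frac12$ for $n>n_1$, and put $K=\max(2\tilde K,K(n_1))$. Induction on $|P|$, using Step 2 and (13), proves $|R|\le KM$ on all of $\mathcal P_D$.

Now (12) and (13) give $R(P)-\tilde R(P)=o(A(s))$. Lemma 6 finishes the proof. ∎

## 7. The ends of the negative axis

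For $m\ge m_0$, put $\ell_m=\log(\Omega(m+1)/\Omega(m))\ge0$. Log-concavity of $\Omega$ is known, with proofs by the FKG inequality in [CPP] and [LS]. We need a version that improves with $n$.

**Lemma 8.** *For $m>m_0$,*
$$\ell_{m-1}-\ell_m\ge\frac{n}{4D(2m+2)^{2D}}.$$

*Proof.* The $P$-partitions into $[m+1]$ form a distributive lattice. Let $N_1$ and $N_2$ count the elements with values $1$ and $m+1$. Give $x$ the weight $y_1^{N_1}y_2^{N_2}$, and let $Z(y_1,y_2)$ be the total weight. Then
$$Z(1,1)=\Omega(m+1),\qquad Z(0,1)=Z(1,0)=\Omega(m),\qquad Z(0,0)=\Omega(m-1)>0.$$
Integrating the mixed derivative of $\log Z$ gives
$$\ell_{m-1}-\ell_m=\int_0^1\!\!\int_0^1\frac{-\operatorname{Cov}(N_1,N_2)}{y_1y_2}\,dy_1\,dy_2.$$
The weight is a product over coordinates. So the FKG inequality shows that the events $\{x_u=1\}$ and $\{x_v=m+1\}$ have nonpositive covariance, for all $u,v$.

Let $u$ be one of the at least $n/D$ minimal elements. Choose a chain starting at $u$ with the largest possible number $d$ of strict steps, and let $v$ be its top. Then $d\le m-2$, and always $x_u\le m+1-d$. Put
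$$E_1=\{x_u=1\},\qquad E_2=\{x_v=m+1\},\qquad E=\{x_u=m+1-d\}.$$
We have $E\subseteq E_2$ and $E\cap E_1=\emptyset$. The FKG inequality on the sublattice $E^c$ gives
$$\mathbb P(E_1\cap E_2)(1-\mathbb P(E))\le\mathbb P(E_1)(\mathbb P(E_2)-\mathbb P(E)).$$
Equivalently, $-\operatorname{Cov}(1_{E_1},1_{E_2})\ge\mathbb P(E)\,\mathbb P(E_1\setminus E_2)$.

Replacing $x$ on $\{w:w\ge u\}$ by the largest $P$-partition produces a member of $E$. Replacing $x$ on $\{w:w\le v\}$ by the smallest one produces a member of $E_1\setminus E_2$. Each operation is at most $(m+1)^D$-to-one. For $y_1,y_2\in[\frac12,1]$, each changes the weight by a factor at most $2^D$. So both probabilities are at least $(2m+2)^{-D}$ on that square. Sum over $u$ and integrate. ∎

For $n^{1/(3D)}-1\le m\le\sqrt n+1$, Lemma 5 gives $\Omega(m)=(1+o(1))Vm^nF(1/m)$, because $L>3D$. Integrating $F'/F$ by Lemma 4(b), we get
$$\ell_m=\frac nm-\Big(a+\frac12+o(1)\Big)\frac n{m^2}\qquad(n^{1/(3D)}-1\le m\le\sqrt n).\tag{14}$$
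So $\ell_{m-1}-\ell_m=(1+o(1))n/m^2\ge4-o(1)$ for $n^{1/(3D)}\le m\le J$. For smaller $m$, Lemma 8 gives the lower bound $cn^{1/3}$. Hence, for large $n$,
$$\ell_{m-1}-\ell_m\ge3\qquad(m_0<m\le J).\tag{15}$$

## 8. Proof of Theorem A

For $m_0<m<J$, put $s_m=(\ell_{m-1}+\ell_m)/2$. By Lemma 8, the terms $\Omega(k)e^{-ks_m}$ increase up to $k=m$ and decrease afterwards. The two neighbors of the largest term are smaller by the factor $e^{-(\ell_{m-1}-\ell_m)/2}$. The alternating series estimate gives
$$(-1)^mG(-e^{-s_m})\ge\big(1-2e^{-(\ell_{m-1}-\ell_m)/2}\big)\max_k\Omega(k)e^{-ks_m}.\tag{16}$$
By (15), the factor in parentheses exceeds $\frac13$. For $m=m_0$, take any $s_{m_0}\ge\ell_{m_0}+1$. The same bound then holds with the factor $\frac13$.

The $s_m$ are strictly decreasing. Since $n/J^2\to4$, (14) gives
$$s_{J-1}>\ell_{J-1}=\frac nJ-4a+2+o(1),\qquad\text{while}\qquad\sigma_J=\frac nJ-4a+o(1).$$
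Thus $s_{J-1}>\sigma_J=(2+o(1))\sqrt n$. All this also holds for the reversed labeling, and $\bar\sigma_{n+1-j}=-\sigma_j$ because $\bar a=-a$.

Therefore the points
$$t_j=\begin{cases}-e^{-s_j},&m_0\le j<J,\\ -e^{-\sigma_j},&J\le j\le n+1-J,\\ -e^{\bar s_{n+1-j}},&n+1-J<j\le n+1-\bar m_0\end{cases}$$
are strictly decreasing. We claim that $(-1)^jG(t_j)>0$ for every $j$.

In the first range this is (16). In the second range with $\sigma_j\ge0$, it follows from Proposition 7, because $\theta(\sigma_j)=\pi j$. The remaining cases follow from these two, applied to the reversed labeling, and the reciprocity in (1).

So $W_P$ has a root in each of the $n+1-m_0-\bar m_0$ intervals $(t_{j+1},t_j)$. By (2), these are all its nonzero roots, and each is simple. ∎

## 9. Proof of Theorem B

We first extend the crown–whirl correspondence of [CF]. Suppose the graph has $p$ spokes and $b$ rim edges, and put $n=p+b$. List the edges cyclically as $e_1,\dots,e_n$: the spokes at one rim vertex, then the next rim path, then the next spokes, and so on.

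Define a naturally labeled poset $P$ on $\mathbb Z/n$ by $i\prec i+1$ if $e_i$ is a spoke, and $i\succ i+1$ otherwise. Then $P\in\mathcal P_D$ with $D=2k+1$, and $m_0=1$. Define
$$\Phi_q(x)_{e_i}=x_{i+1}-x_i+q\cdot1_{\{e_i\text{ is a rim edge}\}}.$$

An edge set is a spanning tree exactly when the spokes it contains and the rim edges it omits form a nonempty, cyclically alternating sequence. These are exactly the patterns of rises and falls of the nonconstant order-preserving maps $P\to\{0,1\}$. The constant maps give the rim. So $\Phi_q$ maps $q\mathcal O(P)$ onto the $q$-th dilate of the base polytope of $\mathsf N$. The kernel of its linear part consists of the constants, so that polytope has dimension $n-1$.

Any preimage of a lattice point has integer coordinate differences. Subtracting its minimum coordinate gives the unique lattice preimage with minimum $0$. Hence the base polytope has Ehrhart polynomial $\Omega(q+1)-\Omega(q)$, and
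$$h^*_{\mathsf N}=W_P,\qquad\nu=\Omega(2)-1\le2^n.$$

Ferroni [F, Corollaries 1.7 and 5.8] showed that relaxing a circuit-hyperplane of a connected matroid of rank $b$ and corank $p$ adds $tB(t)$ to its $h^*$-polynomial, where
$$B(t)=\sum_i\binom{p-1}i\binom{b-1}it^i.$$
Thus $h_\lambda=W_P-\lambda tB$. Its constant term is $1$ and its linear coefficient is $\nu-n-\lambda$. For $\lambda=\nu$ this coefficient is negative, so the roots cannot all be negative.

Now let $|\lambda|\le(1-\varepsilon)\nu$. For large $n$ we have $\deg(tB)\le n/2<\deg W_P$, so $\deg h_\lambda=\deg W_P$. Put
$$E(t)=\frac{\lambda t^2B(t)}{(1-t)^{n+1}},\qquad\text{so that}\qquad G(t)-E(t)=\frac{t\,h_\lambda(t)}{(1-t)^{n+1}}.$$
It suffices to show that $|E(t_j)|<|G(t_j)|$ at all the test points of Section 8. Write $x=|t_j|$, and note that $B(1)\le2^n$.

*Middle range.* Here $|E(t_j)|\le4^n$, whereas $|G(t_j)|\ge n^{n/2}e^{-Cn}$ by Proposition 7.

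*Last range.* Here $x\ge e^{\sqrt n}$ and $|E(t_j)|\le4^nx^{-n/2}$. By (1) and (16), $|G(t_j)|\ge x^{-D}/3$, which is larger.

*First range.* Here $x\le e^{-\sqrt n}$. The $i$-th coefficient of $B$ is at most $n^{2i}$, so $B(-x)=1+o(1)$ and
$$|E(t_j)|\le(1-\varepsilon/2)\,\Omega(2)x^2.$$
There are three cases.

- For $j=1$, choose $s_1$ large. Then $G(-x)\sim-x$ dominates.
- For $j=2$, Lemma 8 and (16) give $|G(t_2)|\ge(1-o(1))\Omega(2)x^2$.
- For $j\ge3$, we have $x\ge e^{-s_3}$. So (16) gives
$$|G(t_j)|\ge\tfrac13\Omega(3)x^3\ge\tfrac13e^{(\ell_2-\ell_3)/2}\,\Omega(2)x^2,$$
and $\ell_2-\ell_3\to\infty$ by Lemma 8.

Hence $h_\lambda$ has $\deg h_\lambda$ sign changes on the negative axis, so all its roots are simple and negative. ∎

## References

[A] P. Alexandersson, *Real-rooted Eulerian polynomials from permutations, words, and paths*, arXiv:2609.07325.

[B] P. Brändén, *Counterexamples to the Neggers–Stanley conjecture*, Electron. Res. Announc. Amer. Math. Soc. 10 (2004), 155–158.

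[BFJ] P. Brändén, L. Ferroni, K. Jochemko, *Preservation of inequalities under Hadamard products*, arXiv:2408.12386.

[BJ] B. Braun, A. Jal, *Order polytopes of generalized snake posets are $h^*$-real-rooted*, arXiv:2607.00922.

[CF] Y. Cao, H. Fu, *Real-rooted Ehrhart $h^*$-polynomials of crown posets and wheel and whirl matroids*, arXiv:2610.40496.

[CPP] S. H. Chan, I. Pak, G. Panova, *Effective poset inequalities*, arXiv:2205.02798.

[F] L. Ferroni, *On the Ehrhart polynomial of minimal matroids*, Discrete Comput. Geom. 68 (2022).

[JYZ] X. Jiang, S. Yang, Y. Zhong, *Transfer matrices and Ehrhart theory for path and cyclic block polytopes*, arXiv:2607.22008.

[K] B. Klartag, *Poincaré inequalities and moment maps*, Ann. Fac. Sci. Toulouse Math. 22 (2013).

[KP] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986), 491–498.

[LS] J. Liang, B. Sagan, *Log-concavity and log-convexity via distributive lattices*, arXiv:2408.02782.

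[S1] R. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986), 9–23.

[S2] R. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.

[St] J. Stembridge, *Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge*, Trans. Amer. Math. Soc. 359 (2007), 1115–1128.

[SWZ] J. Shareshian, D. Wright, W. Zhao, *A new approach to order polynomials of labeled posets and their generalizations*, preprint, 2003.

[T] E. Torres, *Real-rootedness and log-concavity of zigzag Eulerian polynomials*, arXiv:2611.22110.

[W] D. Wagner, *Enumeration of functions from posets to chains*, European J. Combin. 13 (1992), 313–324.
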